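\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{main}{Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\N}{{\rm N}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\fr}{\mathfrak}

\begin{document}
\title[Salem numbers of degree 18]{Automorphisms of K3 surfaces, Salem numbers of degree 18, and chambers of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Salem number $\alpha$ of degree $18$ is the dynamical degree of an automorphism of a complex $K3$ surface as soon as the norm of $\alpha^{12}-1$ exceeds a fixed power of $2+\log\alpha$. The number of Salem numbers of degree $18$ up to $x$ that are not such dynamical degrees lies between $x^2\log x$ and $x^2(\log x)^{7+\varepsilon}$, up to constants. We also give a criterion for projective surfaces in degree $20$. These results come from a theorem on isometries of hyperbolic lattices.
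\end{abstract}
\maketitle

\section{General introduction}

The {\it dynamical degree} of an automorphism of a complex $K3$ surface is the spectral radius of its action on $H^2$. If it is not $1$, it is a Salem number of degree $d\leqslant22$. A Salem number is called {\it realizable} if it arises in this way, and {\it projectively realizable} if the surface can be taken projective. The following question goes back to McMullen \cite{Mc1}.

\medskip
{\bf Question.} {\it Which Salem numbers are realizable?}
\medskip

Bayer-Fluckiger proved that all Salem numbers of degree $4$, $6$, $8$, $12$, $14$ and $16$ are realizable (\cite{B}, Theorem 3). Takada \cite{T1} proved the same in degree $20$, and Bayer-Fluckiger and Taelman \cite{BT} gave a criterion in degree $22$. These results use non-projective surfaces. For $d=10$ and $18$, there is a criterion for realizability on a non-projective surface. It is due to Bayer-Fluckiger in the unramified case, and to Takada \cite{T2} in general.

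Some Salem numbers of degree $18$ are not realizable on any $K3$ surface. This is so when $\alpha^{12}-1$ is a unit (\cite{B}, Proposition 27.2), and \cite{B} contains an example due to Smyth. We prove a converse, up to a power of $\log\alpha$. We write $\Phi_m$ for the $m$-th cyclotomic polynomial, $\N$ for the norm to $\Q$, and $D$ for the discriminant of the field $\Q(\alpha+\alpha^{-1})$. In Theorems 1--4, the letter $A$ denotes a sufficiently large, effectively computable absolute constant.

\begin{main}\label{t1}
Let $\alpha$ be a Salem number of degree $18$.

{\rm (a)} If $|\N(\alpha^{12}-1)|\geqslant(2+\log\alpha)^A$, then $\alpha$ is realizable.

{\rm (b)} Let $\varepsilon>0$. Suppose that $\alpha$ is large in terms of $\varepsilon$, and that $D\geqslant(\log\alpha)^A$. If $|\N(\Phi_m(\alpha))|\geqslant(\log\alpha)^{2+\varepsilon}$ for some divisor $m$ of $12$, then $\alpha$ is realizable.
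\end{main}

The number of Salem numbers of degree $18$ up to $x$ is asymptotic to a constant times $x^9$ (see \cite{GG}). Theorem \ref{t1} determines, up to a power of $\log x$, how many are not realizable.

\begin{main}\label{t2}
Let $\mathcal N(x)$ be the number of non-realizable Salem numbers $\alpha\leqslant x$ of degree $18$. For every $\varepsilon>0$ and all large $x$,
$$x^2\log x\ \ll\ \mathcal N(x)\ \ll_\varepsilon\ x^2(\log x)^{7+\varepsilon}.$$
\end{main}

In degree $20$, we obtain a converse of the same kind to \cite{B}, Proposition 27.4.

\begin{main}\label{t3}
Let $\alpha$ be a Salem number of degree $20$, with minimal polynomial $S$. Suppose that the square-free part of $|S(1)S(-1)|$ is at least $(2+\log\alpha)^A$. Then $\alpha$ is projectively realizable if and only if $|S(1)|$ or $S(-1)$ is a square.
\end{main}

The surfaces constructed here are projective, so the isometry of the Picard lattice has to stabilize a chamber. McMullen \cite{Mc2} gave a test for this condition, which applies to one isometry at a time. Brandhorst \cite{Br} showed that the condition holds when the characteristic polynomial is a Salem polynomial $S$ and the determinant of the lattice exceeds $4|{\rm disc}(S)|$. He deduced that every Salem number of degree $\leqslant20$ has a projectively realizable power. His bound is in general of order $\alpha^{2d-2}$. In Part I, we show that a power of $\log\alpha$ is enough, if one allows the lattice to be replaced by a locally isomorphic one. Part II contains the applications to $K3$ surfaces.

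We do not obtain a complete answer in degree $18$: the range $1<|\N(\alpha^{12}-1)|<(2+\log\alpha)^A$ is not settled. It contains the smallest Salem number of degree $18$, which is realizable by \cite{Mc2}.

\bigskip
\centerline{\bf Part I: Isometries of hyperbolic lattices}
\medskip

Let $B$ be an integral lattice of signature $(1,d-1)$, with dual $B^\vee$. A {\it root} is a vector of square $-2$. The hyperplanes orthogonal to the roots cut the set of vectors of positive square in $B\otimes\R$ into {\it chambers}.

\begin{main}\label{t4}
Let $t$ be an isometry of $B$ whose characteristic polynomial is the minimal polynomial of a Salem number $\alpha$ of degree $d$, with $4\leqslant d\leqslant20$. Suppose that one of the following holds.

{\rm (a)} $|\det B|\geqslant(2+\log\alpha)^A$.

{\rm (b)} We have $d=18$, the group $B^\vee/B$ is generated by $4$ elements, $D\geqslant(\log\alpha)^A$, $|\det B|\geqslant(\log\alpha)^{2+\varepsilon}$, and $\alpha$ is large in terms of $\varepsilon>0$.

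Then $B\otimes\Q$ contains a $t$-stable lattice $B'$ such that $(B',t)$ and $(B,t)$ are isomorphic over $\Z_p$ for all primes $p$, and $t$ stabilizes a chamber of $B'$.
\end{main}

We count short vectors on average over the adelic points of the centralizer of $t$. This is the unfolding behind Siegel's mass formula; for averages over torus orbits, see also \cite{ELMV}. The result is a divisor sum, to be divided by a class number. We bound the class number from below using Stark's theorem, and the divisor sum from above by the method of Erd\H os and Shiu. Poisson summation then reduces the problem to Gauss sums.

\section{Definitions, notation and basic facts}\label{basic}

Let $\alpha$ be a Salem number of degree $d=2n$, with $2\leqslant n\leqslant10$ and minimal polynomial $S$. Set $\tau=\alpha+\alpha^{-1}$, $E=\Q(\alpha)$ and $E_0=\Q(\tau)$. We use the following notation:
\begin{itemize}
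\item $O$ and $O_0$ are the rings of integers of $E$ and $E_0$, and $x\mapsto\bar x$ is the involution of $E/E_0$;
\item $\fr d$ and $\fr D$ are the differents of $E_0/\Q$ and $E/E_0$, and $D_E=D^2\N\fr D$ is the absolute value of the discriminant of $E$;
\item $\chi$ is the quadratic character of $E/E_0$;
\item $\sigma_1,\dots,\sigma_n$ are the real embeddings of $E_0$, with $\sigma_1(\tau)>2$, and $\|b\|=\max|\sigma_i(b)|$.
\end{itemize}
The letter $\eta$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants are effective. They depend only on $\eta$ and on the auxiliary constants $p_0,\kappa,\theta$ introduced below.

The {\it denominator} of $b\in E_0$ is the ideal $\{a\in O_0\mid ab\in O_0\}$. Two distinct elements with denominator $\fr e$ are at distance at least $(\N\fr e)^{-1/n}$. Hence
\begin{equation}\label{count}
\#\{b\text{ with denominator }\fr e\text{ and }\|b\|\leqslant z\}\ll1+z^n\N\fr e.
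\end{equation}
The analogous bound holds in each subfield of $E_0$.

\medskip
{\it Short vectors}
\medskip

Let $B$ be an integral lattice of signature $(1,d-1)$, with an isometry $t$ of characteristic polynomial $S$. Set $\Delta=|\det B|$. We identify $B\otimes\Q$ with $E$, so that $t$ is multiplication by $\alpha$. The form is then $(x,y)=\Tr_{E/\Q}(\lambda x\bar y)$, where $\lambda\in E_0$ and $\sigma_i(\lambda)<0$ for $i\geqslant2$. Set
$$\xi(x)=\lambda x\bar x\in E_0,$$
so that $(x,x)=2\Tr_{E_0/\Q}\,\xi(x)$. We call $x$ {\it short} if $x\neq0$ and $\|\xi(x)\|\leqslant1$. The next lemma is a form of McMullen's criterion on obstructing roots \cite{Mc2}.

\begin{lemma}\label{chamber}
If $B$ has no short vector, then $t$ stabilizes a chamber.
\end{lemma}

\begin{proof}
The component of $E\otimes\R$ above $\sigma_1$ is a hyperbolic plane, on which $t$ has eigenvalues $\alpha^{\pm1}$. Each of its two cones of positive vectors is stable by $t$. If a root $x$ is orthogonal to a vector of such a cone, then $\sigma_1(\xi(x))<0$. In that case $\xi(x)$ is totally negative of trace $-1$, so $x$ is short. Hence the cone lies in a chamber, and $t$ stabilizes this chamber.
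\end{proof}

{\it The height and the bad primes}
\medskip

Let $M$ be the largest $O$-submodule of $B$. Then $M^\vee=OB^\vee$, and $M=\fr bM^\vee$, where $\fr b=\lambda M\bar M\fr d\fr D$ is an integral ideal with $\bar{\fr b}=\fr b$. The {\it height} of $B$ is
$$H=D_E|\det M|=D_E\,\N\fr b.$$
Since ${\rm disc}(S)O\subset\Z[\alpha]$, we have
\begin{equation}\label{height}
\Delta\leqslant H\ll\alpha^{O(1)}\Delta.
\end{equation}
The fractional ideal $\fr n_0=\lambda\,\N_{E/E_0}(M^\vee)$ of $E_0$ has norm $H^{-1/2}$.

Fix a constant $p_0\geqslant7$. A prime $P$ of $E_0$ is {\it bad} if it is not prime to $\fr b$, or if its residue characteristic is less than $p_0$. Otherwise it is {\it good}. An ideal is bad or good if all its prime factors are so. Let $\Sigma$ be the set of bad primes. It contains the primes ramified in $E$, since $\fr b$ has odd valuation at the non-dyadic ones.

If $P$ is good, then $M_P=M_P^\vee$, and $\fr n_0$ agrees with $\fr d^{-1}$ at $P$. The profinite completion of $B$ is
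$$\widehat B=B_\Sigma\times\prod_{P\notin\Sigma}M_P,$$
where $B_\Sigma$ is a compact open subgroup of $E_\Sigma=\prod_{P\in\Sigma}E_P$.

As $\prod_{P\in\Sigma}\N P\ll H$, we have the standard bounds
\begin{equation}\label{sigma}
O(1)^{\#\Sigma}\ll H^\eta,\qquad\prod_{P\in\Sigma}(1-1/\N P)^{-1}\ll(\log\log H)^n.
\end{equation}
By Rankin's trick, there are $\ll H^\eta$ bad ideals of norm $\leqslant H^{O(1)}$, both in $O_0$ and in $O$.

\section{Class numbers}

Let $G=\prod'_PG_P$ be the group of finite ideles $g$ of $E$ with $g\bar g=1$. Let $\mathcal K$ be its maximal compact subgroup, and normalize the Haar measure so that $\mathcal K$ has volume $1$. Set $\Gamma=G\cap E^\times$, $U=\Gamma\cap\mathcal K$ and $h=[G:\Gamma\mathcal K]$. Let $s$ be the number of primes of $E_0$ ramified in $E$.

\begin{lemma}\label{class}
We have $\displaystyle\frac{[U:\alpha^\Z]}h\ll\frac{2^s\log\alpha}{L(1,\chi)}\Big(\frac D{D_E}\Big)^{1/2}$.
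\end{lemma}

\begin{proof}
Let $h_E,h_0$ and $R_E,R_0$ be the class numbers and regulators of $E$ and $E_0$. The group $G/\mathcal K$ consists of the ideals $I$ with $I\bar I=O$. So $J\mapsto J/\bar J$ maps the class group of $E$ to $G/\Gamma\mathcal K$. By Hilbert's Theorem 90, every class in the kernel contains an invariant ideal. Therefore $h\geqslant h_E/(2^sh_0)$.

We have $U=\pm u^\Z$ for some $u>1$, and $[U:\alpha^\Z]=2\log\alpha/\log u$. The group generated by $u$ and $O_0^\times$ has regulator $2^{n-1}R_0\log u$, so $R_E\ll R_0\log u$. The analytic class number formula now gives the result.
\end{proof}

\begin{lemma}\label{stark}
We have $L(1,\chi)\gg\exp\big(\sum_{\N P\leqslant H}\chi(P)/\N P\big)$. In particular, $L(1,\chi)\gg(\log H)^{-n}$.
\end{lemma}

\begin{proof}
Let $\tilde E$ be the Galois closure of $E$. The logarithm of its discriminant is $\ll\log H$. By Stark (\cite{St}, Lemma 3 and Theorem 3), $\zeta_{\tilde E}$ has at most one zero, counted with multiplicity, in a disc of centre $1$ and radius $c/\log H$. If there is such a zero, then there is a field $k$ of degree $\leqslant2$ such that, for $F\subset\tilde E$, it is a zero of $\zeta_F$ if and only if $k\subset F$.

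Recall that $\zeta_{\tilde E}/\zeta_E$ is entire. A zero of $L(\cdot,\chi)$ in the disc would therefore give $k\subset E$. Then $k$ is real, and $k\subset E_0$ because $E$ is not totally real. So $\zeta_E=\zeta_{E_0}L(\cdot,\chi)$ would have a double zero, which is impossible. Hence $L(\cdot,\chi)$ has no zero in the disc.

Set $z_1=1+1/\log H$. For $1\leqslant z\leqslant z_1$, the Hadamard product gives
$$\frac{L'}L(z,\chi)=\sum_\varrho{\rm Re}\,\frac1{z-\varrho}+O(\log H),$$
where $\varrho$ runs over the non-trivial zeros. Since $|z-\varrho|\gg|z_1-\varrho|$, the sum is bounded by a constant times its value at $z_1$. That value is $\ll\log H$. Integrating, we get
$$\log L(1,\chi)=\log L(z_1,\chi)+O(1)=\sum_{\N P\leqslant H}\chi(P)/\N P+O(1).\qedhere$$
\end{proof}

\section{A majorant}

In this section, all ideals of $O_0$ are good. Let $r(\fr n)$ be the number of ideals of $O$ of relative norm $\fr n$, so that $r(P)=1+\chi(P)$. Let $\Omega(\fr n)$ be the number of prime factors of $\fr n$, counted with multiplicity.

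A {\it majorant} is a non-negative function $\nu(\fr n)=\sum_{\fr q\mid\fr n}c_{\fr q}$, with finitely many non-zero $c_{\fr q}\in\R$, such that $\nu(\fr n)\geqslant r(\fr n)$ for $\N\fr n\leqslant H$. For a divisor sum of this shape, set
$$\widehat\nu(\fr a)=\sum_{\fr a\mid\fr q}c_{\fr q}/\N\fr q.$$
The next construction combines the decomposition of Erd\H os \cite{Er} and Shiu \cite{Sh} with the smooth sieve weights of \cite{GT}, Appendix D. Similar majorants over $\Z$ are due to Matthiesen \cite{Ma}.

\begin{prop}\label{majorant}
Let $0<\kappa<1$. There is a constant $C=C(\kappa)$ such that, if $p_0$ and $H$ are large in terms of $\kappa$, some majorant $\nu$ satisfies $\widehat\nu(\fr a)=0$ for $\N\fr a>H^{2\kappa}$, and
$$\widehat\nu(\fr a)\ll L(1,\chi)(\log\log H)^n\,C^{\Omega(\fr a)}/\N\fr a.$$
\end{prop}

\begin{proof}
Fix a smooth real function $\phi$, supported in $[-1,1]$, with $\phi(0)=1$. For $y\geqslant2$, set
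$$\Theta_y(\fr n)=\Big(\sum_{\fr q\mid\fr n}\mu(\fr q)\,\phi\Big(\frac{\log\N\fr q}{\log y}\Big)\Big)^2,\qquad V(y)=\prod_{\N P\leqslant y}\Big(1-\frac1{\N P}\Big).$$
Then $\Theta_y$ is a sum over divisors of norm $\leqslant y^2$. It equals $1$ if $\fr n$ has no prime factor of norm less than $y$.

Write $\phi(z)=\int\phi_1(v)e^{-(1+iv)z}dv$, with $\phi_1$ rapidly decreasing. Set $z_j=(1+iv_j)/\log y$ and $a_P=(1-\N P^{-z_1})(1-\N P^{-z_2})-1$. For square-free $\fr a$, we have
$$\widehat\Theta_y(\fr a)=\iint\prod_{P\mid\fr a}\frac{a_P}{\N P}\prod_{P\nmid\fr a}\Big(1+\frac{a_P}{\N P}\Big)\phi_1(v_1)\phi_1(v_2)\,dv_1dv_2,$$
and $\widehat\Theta_y(\fr a)=0$ otherwise. We have $|a_P|\leqslant3$. At most $n$ primes lie above each prime number, so Mertens' estimates give
$$\sum_{\N P\leqslant y}\frac{|a_P+1|}{\N P}+\sum_{\N P>y}\frac{|a_P|}{\N P}\ll\log(2+|v_1|).$$
It follows that
\begin{equation}\label{theta}
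\widehat\Theta_y(\fr a)\ll6^{\Omega(\fr a)}V(y)/\N\fr a.
\end{equation}

Set $X=H^\kappa$, $y_u=X^{1/u}$ and $K=4^{1/\kappa}$. Let $\mathcal A_3$ be the set of ideals of norm $\leqslant X$. For integers $u\geqslant4$ with $y_u>p_0$, let $\mathcal A_u$ be the set of ideals of norm in $(X^{1/2},X]$ whose prime factors have norm $\leqslant y_u$. Define
$$\nu(\fr n)=\sum_uK^u\sum_{\fr m\in\mathcal A_u,\ \fr m\mid\fr n}r(\fr m)\,\Theta_{y_{u+1}}(\fr n/\fr m).$$
This is a non-negative sum over divisors of norm $\leqslant X^2$.

Suppose that $\N\fr n\leqslant H$ and $r(\fr n)\neq0$. Write $\fr n$ as a product of split primes $P$ and of squares $P^2$ of inert primes, in increasing order of $\N P$. Let $\fr m$ be the longest initial product of norm $\leqslant X$. Let $y$ be the least norm of a prime factor of $\fr n/\fr m$, with $y=\infty$ if there is none. If $y\geqslant y_4$, take $u=3$. Otherwise choose $u\geqslant4$ with $y_{u+1}\leqslant y<y_u$; then $\N\fr m>X/y^2>X^{1/2}$. In both cases $\fr m\in\mathcal A_u$, $\Theta_{y_{u+1}}(\fr n/\fr m)=1$, and
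$$r(\fr n)\leqslant2^{\Omega(\fr n/\fr m)}r(\fr m)\leqslant K^ur(\fr m).$$
So $\nu$ is a majorant.

By (\ref{theta}),
$$\widehat\nu(\fr a)\ll\frac{6^{\Omega(\fr a)}}{\N\fr a}\sum_uK^uV(y_{u+1})\sum_{\fr m\in\mathcal A_u}\frac{r(\fr m)\,\N(\fr a+\fr m)}{\N\fr m}.$$
For $u\geqslant4$, define $z$ by $y_u^z=4K^2$. Insert in the inner sum the factor $(\N\fr m/X^{1/2})^z=(2K)^{-u}(\N\fr m)^z\geqslant1$, and bound the sum by an Euler product over $\N P\leqslant y_u$. Suppose that $p_0\geqslant16K^2$. The factors at the primes dividing $\fr a$ contribute at most $O(K^2)^{\Omega(\fr a)}$. The others contribute $\ll\exp(\sum_{\N P\leqslant y_u}r(P)/\N P)$, because $\sum_{\N P\leqslant y_u}(\N P^z-1)/\N P\ll1$. The term $u=3$ is bounded in the same way, with $z=0$ and $\N P\leqslant X$. Thus
$$\widehat\nu(\fr a)\ll\frac{C^{\Omega(\fr a)}}{\N\fr a}\sum_u2^{-u}\exp\Big(\sum_{\N P\leqslant y_u}\frac{\chi(P)}{\N P}\Big).$$
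Extending the last sum to $\N P\leqslant H$ costs a factor $O(u^n)$. Including the bad primes costs a factor $O((\log\log H)^n)$. We conclude by Lemma \ref{stark}.
\end{proof}

\section{Local results}

For $b\in E_0$, we write the denominator of $b$ as $\fr c\fr a$, with $\fr c$ bad and $\fr a$ good. Set
$$\iota(b)=[bB+B^\vee:B^\vee].$$

\begin{lemma}\label{index}
{\rm (a)} The integer $\Delta\iota(b)$ is divisible by $\N(\fr c\fr a)^2$.

{\rm (b)} Suppose that $d=18$ and that $B^\vee/B$ is generated by $4$ elements. If $b$ lies in a proper subfield $F$ of $E_0$, and has denominator $\fr e$ in $F$, then $(\N\fr e)^2$ divides $\iota(b)$.

{\rm (c)} If $\Q(b)=E_0$ and $\|b\|\leqslant1$, then $H\ll(\Delta\iota(b))^{O(1)}$, with absolute constants.
\end{lemma}

\begin{proof}
Let $Z$ be a lattice and $u$ an endomorphism of $Z\otimes\Q$. By the Smith normal form, $[uZ+Z:Z]$ is a common denominator of the minors of $u$. It is therefore a common denominator of the coefficients of the characteristic polynomial of $u$. If $u$ is multiplication by $b\in F$ on an $F$-vector space of dimension $e$, the least such denominator is $(\N\fr e)^e$, by Gauss's lemma.

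(a) Apply this to $Z=B^\vee$ and $F=E_0$. The index $[bB^\vee+B^\vee:bB+B^\vee]$ divides $\Delta$, and the claim follows.

(b) We have $\dim_FE\geqslant6$. Divide $E$ by the $F$-span of four lifts of generators of $B^\vee/B$. The quotient has dimension $\geqslant2$, and $B$ and $B^\vee$ have the same image $Z$ in it. The group $(bZ+Z)/Z$ is a quotient of $(bB+B^\vee)/B^\vee$, which gives the claim.

(c) Set $q=\Delta\iota(b)$. The order $\Z[qb]$ stabilizes $B$ and has discriminant $\ll q^{O(1)}$. Hence $D\ll q^{O(1)}$, and $B$ contains an $O_0$-module of index $\ll q^{O(1)}$. By the theorems of Steinitz and Minkowski, $B$ also contains a free module $B_1=O_0x+O_0y$ of index $\ll q^{O(1)}$.

The form $\langle z,z'\rangle=\Tr_{E/E_0}(\lambda z\bar z')$ maps $B_1\times B_1$ into $\fr d^{-1}$. Set $\beta=D\lambda(x\bar y-\bar xy)$. Then $\bar\beta=-\beta\neq0$, and
$$\beta z=D\langle z,y\rangle x-D\langle z,x\rangle y,\qquad\beta^2=D^2\big(\langle x,y\rangle^2-\langle x,x\rangle\langle y,y\rangle\big).$$
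The first identity shows that the order $O_0[\beta]$ of $E$ stabilizes $B_1$. The second gives $|\N_{E_0/\Q}(\beta^2)|=D^{2n-2}|\det B_1|$, so this order has discriminant $\ll q^{O(1)}$. This bounds $D_E$ and the index $i=[O:O_0[\beta]]$. As $M\supset iB_1$, it also bounds $H$.
\end{proof}

Let $dx$ be the Haar measure of $B_\Sigma$ with total mass $1$. Almost every $x\in B_\Sigma$ generates $\fr iM^\vee_\Sigma$ for a bad integral ideal $\fr i$ of $O$. We call $\N\fr i$ the {\it level} of $x$. Set $B_{\fr i}=B\cap\fr iM^\vee$. Since $\Delta M^\vee\subset OB$, the integer $\Delta[B:B_{\fr i}]$ lies in $\fr i$. Hence
\begin{equation}\label{level}
\Delta[B:B_{\fr i}]\geqslant(\N\fr i)^{1/(2n)}.
\end{equation}

Let $\psi$ be the standard additive character of the finite adeles of $E_0$, which has conductor $\fr d^{-1}$. For $b\in E_0$, set
$$\gamma(b)=\int_{B_\Sigma}\psi(b\,\xi(x))\,dx.$$
Let $\gamma_Y(b)$ be the same integral, restricted to the $x$ of level $\leqslant Y$.

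\begin{lemma}\label{gauss}
Let $1\leqslant Y\leqslant H$.

{\rm (a)} We have $|\gamma(b)|\leqslant\N\fr a\cdot\iota(b)^{-1/2}\leqslant\Delta^{1/2}/\N\fr c$, and $|\gamma_Y(b)|\ll H^\eta\,\N\fr a\cdot\iota(b)^{-1/2}$.

{\rm (b)} We have $|\gamma(b)-\gamma_Y(b)|\ll H^\eta\Delta Y^{-1/(4n)}$.

{\rm (c)} If $\gamma_Y(b)\neq0$, then $\N\fr c\ll Y^2$.
\end{lemma}

\begin{proof}
(a) For an open subgroup $Z$ of $B_\Sigma$, let $j(Z)$ be the index in $Z$ of $\{z\in Z\mid bz\in Z^\vee\}$. Squaring and using the orthogonality of characters, we get
$$\Big|\int_Z\psi(b\,\xi(x))\,dx\Big|\leqslant[B_\Sigma:Z]^{-1}j(Z)^{-1/2}\leqslant j(B_\Sigma)^{-1/2}.$$
The second inequality holds because $j(B_\Sigma)\leqslant[B_\Sigma:Z]\,j(Z)\,[Z^\vee:B_\Sigma^\vee]$. Moreover $\iota(b)=j(B_\Sigma)(\N\fr a)^2$. Together with Lemma \ref{index} (a), this gives the bounds for $\gamma$. By M\"obius inversion, $\gamma_Y$ is a signed sum of $\ll H^\eta$ integrals over subgroups $B_\Sigma\cap\fr iM^\vee_\Sigma$. This gives the bound for $\gamma_Y$.

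(b) By (\ref{level}), the set of $x$ of level $>Y$ has measure at most
$$\Delta Y^{-1/(4n)}\sum_{\fr i\ {\rm bad}}(\N\fr i)^{-1/(4n)}.$$
The sum is $\ll H^\eta$ by (\ref{sigma}).

(c) Fix $\fr i$, and consider the integral over the $x$ that generate $\fr iM_\Sigma^\vee$. Let $P$ be a bad prime, and let $\fr r$ be the product of the primes of $E$ above $P$. Set $j=v_P(\N_{E/E_0}\fr i)$ and $k=-v_P(b)$. We claim that the integral vanishes if
\begin{equation}\label{vanish}
k>2j\quad\text{and}\quad P^{k-2j}\fr b_P\subset\fr r^2\fr D_P.
\end{equation}

Set $Z=P^{k-j}\fr r^{-1}M_P$. Then $Z\subset M_P\subset B_\Sigma$, and $Z\subset P^j\fr rM_P^\vee\subset\fr rxO_P$. So the domain of integration is invariant under translation by $Z$. For $z\in Z$, we have
$$b\,\xi(z)\in P^{k-2j}\fr r^{-2}\fr b(\fr d\fr D)^{-1}O_P\subset\fr d^{-1}O_P.$$
Translation by $z$ therefore multiplies the integrand by $\psi(\Tr_{E/E_0}(b\lambda x\bar z))$. This character of $Z$ is non-trivial, since the $P$-component of $x$ does not lie in $(bZ)^\vee=P^j\fr rM_P^\vee$. This proves the claim.

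If the residue characteristic of $P$ is at least $p_0$, then $\fr r$ divides $\fr b$. Moreover $\fr r^2\fr D_P=P\fr r$, whether or not $P$ is ramified. So (\ref{vanish}) holds as soon as $k>2j$. At the $O(1)$ other bad primes, it holds for $k\geqslant2j+O(1)$. Hence the integral vanishes unless $\N\fr c\ll(\N\fr i)^2$.
\end{proof}

\section{The mean number of short vectors}

For $g\in G$, set $gB=E\cap g\widehat B$. This lattice is stable by $t$, and $(gB,t)$ is isomorphic to $(B,t)$ over every $\Z_p$. The level of a non-zero $x\in gB$ is by definition the level of $g^{-1}x$. It is the norm of the bad part of the integral ideal $\xi(x)\fr n_0^{-1}$.

Choose representatives $g_1,\dots,g_h$ of $G/\Gamma\mathcal K$. We take means and probabilities over $\bigcup g_i\mathcal K$, with the Haar measure divided by $h$. Let $m(\rho,Y)$ be the mean number of $\alpha^\Z$-orbits of non-zero $x\in gB$ of level $\leqslant Y$ with $\|\xi(x)\|\leqslant\rho^2$. We assume that $1\leqslant\rho\leqslant\Delta^{1/(4n)}$. Then
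\begin{equation}\label{norm}
\|\xi(x)\|\leqslant\rho^2\quad\Longrightarrow\quad\N(\xi(x)\fr n_0^{-1})\leqslant\rho^{2n}H^{1/2}\leqslant H.
\end{equation}

\begin{prop}\label{mean}
For every majorant $\nu$,
$$m(\rho,Y)\ll\frac{\rho^{2n}\log\alpha\,(\log\log H)^{2n}}{\Delta^{1/2}L(1,\chi)}\sum_{b\in E_0,\ \|b\|\leqslant\rho^{-2}}|\gamma_Y(b)\,\widehat\nu(\fr a)|.$$
\end{prop}

\begin{proof}
The group $\Gamma$ acts freely on $E^\times$, and its orbits are the fibres of $\xi$. For $a=\xi(x)$, let $w(a)$ be the volume of $\{g\in G\mid gx\in\widehat B\}$. Unfolding gives
$$m(\rho,Y)=\frac{[U:\alpha^\Z]}h\sum_aw(a).$$
Here $a$ runs over the elements of $\xi(E^\times)$ with $\|a\|\leqslant\rho^2$ such that the bad part of $a\fr n_0^{-1}$ has norm $\leqslant Y$. The volume factors as $w(a)=w_\Sigma(a)r(\fr n)$, where $\fr n$ is the good part of $a\fr d$. It is zero if $\fr n$ is not integral. By (\ref{norm}), we can replace $r$ by $\nu$.

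Normalize the measure $da$ on each $E_{0,P}$ so that $\fr d_P^{-1}$ has volume $1$. Let $f(a)\,da$ be the image of $dx$ under $\xi:B_\Sigma\to E_{0,\Sigma}$. We compare $w_\Sigma$ with $f$.

The measure on $E_\Sigma$ that is self-dual for the form $(\ ,\ )$ gives $B_\Sigma$ the volume $\Delta^{-1/2}$. It decomposes along the fibres of $\xi$ as $c\,dg\,da$, for a constant $c$. It gives $O_\Sigma$ the volume $(\N\fr D)^{-1/2}\int_{\lambda O_{0,\Sigma}}da$. The norms of units have index $2^s$ in $O_{0,\Sigma}^\times$. Evaluating both measures on $O_\Sigma^\times$, we obtain
$$c\geqslant2^s(\N\fr D)^{-1/2}\prod_{P\in\Sigma}(1-1/\N P)^2.$$
Since $c\,w_\Sigma=\Delta^{-1/2}f$, it follows from (\ref{sigma}) that
$$w_\Sigma(a)\ll2^{-s}(\log\log H)^{2n}\frac{D_E^{1/2}}{D\Delta^{1/2}}\,f(a).$$

Let $f_Y$ be the part of $f$ coming from the $x$ of level $\leqslant Y$. It is locally constant with compact support, and its Fourier transform is $\gamma_Y$. Fix a Schwartz function $\varphi\geqslant0$ on $\R^n$ that is at least $1$ on $[-1,1]^n$, and whose Fourier transform is supported in $[-1,1]^n$. The lattice $\fr d^{-1}$ has covolume $D^{-1/2}$. So the adelic Poisson formula gives
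$$\sum_a\varphi(a/\rho^2)f_Y(a)\nu(\fr n)=D^{1/2}\rho^{2n}\sum_{b\in E_0}\widehat\varphi(\rho^2b)\,\gamma_Y(b)\,\widehat\nu(\fr a),$$
where $a$ runs over the elements of $E_0^\times$ with $\fr n$ integral. We conclude by Lemma \ref{class}.
\end{proof}

\section{Lattices without short vectors}

Let $\pi(B)$ be the probability that $gB$ contains a short vector. Our first bound is useful when $H$ is at most a power of $\Delta$.

\begin{prop}\label{first}
We have $\pi(B)\ll H^\eta\Delta^{-1/(4n)}\log\alpha$.
\end{prop}

\begin{proof}
Take $\rho=\Delta^{1/(4n)}$ and $Y=H$. If $x$ is short, then its multiples $kx$, for $1\leqslant k\leqslant\rho$, lie in distinct orbits. By (\ref{norm}), they are all counted in $m(\rho,H)$. Hence $\pi(B)\leqslant2m(\rho,H)/\rho$.

By the divisor bound, there is a constant majorant $\nu\ll H^\eta$. For this choice, only the $b$ with $\fr a=O_0$ contribute in Proposition \ref{mean}. By Lemma \ref{gauss} (c), they have $\ll H^\eta$ possible denominators $\fr c$. By (\ref{count}) and Lemma \ref{gauss} (a), each $\fr c$ contributes
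$$\ll H^\eta(1+\rho^{-2n}\N\fr c)\min(1,\Delta^{1/2}/\N\fr c)\ll H^\eta.$$
With Lemma \ref{stark}, this gives $m(\rho,H)\ll H^\eta\log\alpha$.
\end{proof}

\begin{prop}\label{second}
There are absolute constants $A_0,A_1,c>0$ such that, if $H\geqslant\Delta^{A_0}$, then
$$\pi(B)\ll\big((\log H)^{A_1}\Delta^{-1/7}+H^{-c}\big)\log\alpha.$$
If moreover $d=18$ and $B^\vee/B$ is generated by $4$ elements, then
$$\pi(B)\ll\big((\log\log H)^{3n}\Delta^{-1/2+\eta}+H^{-c}\big)\log\alpha.$$
\end{prop}

\begin{proof}
Let $\kappa$ be a small absolute constant, chosen in Step 2, and let $A_0$ be large in terms of $\kappa$. Let $\nu$ and $C$ be as in Proposition \ref{majorant}. Fix $0<\theta\leqslant1/100$, and take $p_0$ so large that $C^{\Omega(\fr a)}\leqslant(\N\fr a)^\theta$ for all good $\fr a$. We may assume that $H$ is large. Set $Y=H^\kappa$.

\medskip
{\it Step} 1: {\it large levels.} By (\ref{norm}), a short vector of level $>Y$ lies in $gB_{\fr i}$ for a bad ideal $\fr i$ with $Y<\N\fr i\leqslant H$. There are $\ll H^\eta$ such ideals. The lattice $B_{\fr i}$ is stable by $t$. It contains $\fr iM$, so its height is at most $H^3$. By (\ref{level}), its determinant is at least $Y^{1/(2n)}$ in absolute value. Proposition \ref{first} shows that these vectors occur with probability
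$$\ll H^\eta Y^{-1/(8n^2)}\log\alpha\ll H^{-c}\log\alpha.$$

The other short vectors occur with probability at most $m(1,Y)$. By Propositions \ref{majorant} and \ref{mean},
\begin{equation}\label{sum}
m(1,Y)\ll\frac{\log\alpha\,(\log\log H)^{3n}}{\Delta^{1/2}}\sum_b|\gamma_Y(b)|\,\frac{C^{\Omega(\fr a)}}{\N\fr a}.
\end{equation}
By Lemma \ref{gauss} (c), the sum can be restricted to the $b$ with $\|b\|\leqslant1$ and $\N(\fr c\fr a)\ll H^{4\kappa}$. There are $\ll H^{9\kappa}$ of them, by (\ref{count}).

\medskip
{\it Step} 2: {\it generators of $E_0$.} Suppose that $\Q(b)=E_0$. Lemma \ref{index} (c) and the hypothesis $H\geqslant\Delta^{A_0}$ give $\iota(b)\gg H^{c_1}$, with $c_1>0$ absolute and independent of $\kappa$. By Lemma \ref{gauss} (a), these $b$ contribute $\ll H^{10\kappa+\eta-c_1/2}$ to the sum in (\ref{sum}). We take $\kappa=\min(c_1,1)/40$.

\medskip
{\it Step} 3: {\it proper subfields.} There are $O(1)$ proper subfields of $E_0$. Let $F$ be one of them, and set $k=[E_0:F]\geqslant2$. If $b\in F$ has denominator $\fr e$ in $F$, then $\fr c\fr a=\fr eO_0$ has norm $(\N\fr e)^k$. Each $\fr e$ occurs for $\ll\N\fr e$ of our elements $b$, and $\N\fr e\leqslant H$.

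We first replace $\gamma_Y$ by $\gamma$. Combining parts (a) and (b) of Lemma \ref{gauss}, we get
$$|\gamma_Y(b)-\gamma(b)|\ll H^\eta\Delta Y^{-1/(16n)}(\N\fr c)^{-3/4}.$$
The sum $\sum_{\fr e}\N\fr e\,(\N\fr c)^{-3/4}C^{\Omega(\fr a)}/\N\fr a$ is bounded by an Euler product over the prime numbers $p\leqslant H$. Its terms are at most $(\N\fr e)^{-1/2}$, so each factor is $O(1)$. If no bad prime lies above $p$, the factor is $1+O(1/p)$. The product is therefore $\ll H^\eta$. So the replacement changes the sum in (\ref{sum}) by $\ll H^{-c}$.

By Lemma \ref{gauss} (a), it remains to bound
$$\mathcal S_F=\sum_{b\in F}C^{\Omega(\fr a)}\iota(b)^{-1/2},$$
over the same range of $b$. A subscript $p$ denotes the $p$-part. Lemma \ref{index} (a) gives
$$\iota(b)_p^{-1/2}\leqslant\min\big(1,\ \Delta_p^{1/2}(\N\fr e_p)^{-k}\big).$$
So $\mathcal S_F$ is also bounded by an Euler product over $p\leqslant H$. For $p\nmid\Delta$, the factor is $1+O(p^{1-k})$. For $p\mid\Delta$, the minimum is at most $\Delta_p^{1/3}(\N\fr e_p)^{-4/3}$, and the factor is at most
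$$\Delta_p^{1/3}\sum_{\fr e_p}(\N\fr e_p)^{10\theta-1/3}\ll\Delta_p^{1/3}.$$
Therefore $\mathcal S_F\ll(\log H)^{O(1)}\Delta^{1/3+\eta}$. With $\theta=1/100$, this proves the first bound.

Under the additional hypotheses, we have $k\geqslant3$. The product over $p\nmid\Delta$ is then $O(1)$. For $p\mid\Delta$, Lemma \ref{index} (a) and (b) give
$$\iota(b)_p^{-1/2}\leqslant\min\big((\N\fr e_p)^{-1},\ \Delta_p^{1/2}(\N\fr e_p)^{-3}\big)\leqslant\Delta_p^{5\theta}(\N\fr e_p)^{-1-20\theta}.$$
The factor at $p$ is thus $\ll\Delta_p^{5\theta}$, and $\mathcal S_F\ll\Delta^{5\theta+\eta}$. Since $\theta$ can be taken arbitrarily small, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By Lemma \ref{chamber}, it suffices to show that $\pi(B)<1$. Use Proposition \ref{first} if $H<\Delta^{A_0}$, and Proposition \ref{second} otherwise. By (\ref{height}), we obtain
$$\pi(B)\ll(2+\log\alpha)^{A_1+1}\Delta^{-c'}$$
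for an absolute constant $c'>0$. This proves case (a).

In case (b), we may assume that (a) fails. Then $\log H\ll\log\alpha$, and $H\geqslant D_E\geqslant(\log\alpha)^A$. If $H<\Delta^{A_0}$, then $\Delta>(\log\alpha)^{A/A_0}$, and the bound just displayed suffices for $A$ large. Otherwise, the second bound of Proposition \ref{second} tends to $0$ as $\alpha\to\infty$.
\end{proof}

\bigskip
\centerline{\bf Part II: Automorphisms of $K3$ surfaces}
\medskip

To apply Theorem \ref{t4}, we need isometries of the even unimodular lattice $\Lambda_{3,19}$ of signature $(3,19)$ whose Salem part is hyperbolic and has large determinant. We keep the notation of \S\ref{basic} for the fields $E$ and $E_0$. We write $S(X)=X^nR(X+X^{-1})$, so that $R$ is the minimal polynomial of $\tau$.

\section{A realization criterion}

\begin{prop}\label{realize}
Let $t$ be an isometry of $\Lambda_{3,19}$ with minimal polynomial $S\Phi_m$. Set $B=\Ker\,S(t)$ and $T=\Ker\,\Phi_m(t)$. Suppose that $B$ has signature $(1,d-1)$ and satisfies condition {\rm (a)} or {\rm (b)} of Theorem \ref{t4}. Then some projective $K3$ surface with transcendental lattice $T$ has an automorphism of dynamical degree $\alpha$.
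\end{prop}

\begin{proof}
Let $B'$ be given by Theorem \ref{t4}. The discriminant forms of $B$ and $B'$ are isomorphic, compatibly with $t$. So $B'$ and $T$ glue to an even unimodular lattice $L$ of signature $(3,19)$, stable by $t$.

The lattice $T$ has signature $(2,20-d)$. Hence some eigenspace of $t$ in $T\otimes{\bf C}$ contains vectors $\omega$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$. Since $\Phi_m$ is irreducible, a very general such $\omega$ is orthogonal to no non-zero vector of $T$. By the surjectivity of the period map, $\omega$ is the period of a $K3$ surface with $H^2=L$ and Picard lattice $B'$. This surface is projective.

After changing the marking by the Weyl group of $B'$ and by $\pm1$, we may assume that the chamber stabilized by $t$ is the ample cone. By the Torelli theorem, $t$ is then induced by an automorphism. For these facts, see \cite{H}, and also \cite{Mc2}, Theorem 6.1.
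\end{proof}

Note that $B^\vee/B\simeq T^\vee/T$. So $|\det B|=|\det T|$, and $B^\vee/B$ is generated by $22-d$ elements.

\section{Salem numbers of degree 18}

Let $d=18$. For a monic polynomial $f$ with $f(0)\neq0$, let $f^*$ be the monic polynomial whose roots are the inverses of those of $f$. We call $f$ {\it symmetric} if $f=f^*$. We use the following result.

\begin{theo}[Takada \cite{T2}, Theorem 1.5]
The number $\alpha$ is realizable on a non-projective $K3$ surface if and only if there are a divisor $m$ of $12$ and a prime $p$ such that $S$ and $\Phi_m$ have symmetric irreducible factors over $\Z_p$ with a common factor modulo $p$.
\end{theo}

\begin{lemma}\label{split}
Suppose that $\alpha$ is not realizable on a non-projective $K3$ surface. Then:

{\rm (a)} The primes of $E$ dividing $\alpha^{12}-1$ are split over $E_0$. In particular, $|S(1)|$ and $S(-1)$ are squares.

{\rm (b)} There are $\lambda\in E_0^\times$ and a fractional ideal $B_0$ of $E$ on which $\Tr_{E/\Q}(\lambda x\bar y)$ is even unimodular of signature $(1,17)$.
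\end{lemma}

\begin{proof}
(a) A non-split prime dividing $\Phi_m(\alpha)$ corresponds to a symmetric irreducible factor of $S$ over some $\Z_p$. The reduction of this factor is a power of a symmetric irreducible divisor $f_0$ of $\Phi_m$ modulo $p$. The irreducible factors of $\Phi_m$ over $\Z_p$ have pairwise coprime reductions. So the one whose reduction is divisible by $f_0$ is symmetric. For $m\mid12$, this contradicts Takada's theorem. The last assertion follows, since the ideals $(\alpha\mp1)$ are invariant under the involution.

(b) By (a), the primes dividing $\tau^2-4$ split in $E$. So no finite prime ramifies in $E/E_0$. By class field theory, we can prescribe the class of $\lambda$ modulo local norms at all places except $\sigma_2$. Choose $\lambda$ negative at $\sigma_3,\dots,\sigma_9$, and such that $\lambda\fr d$ has even valuation at every inert prime. There is then a fractional ideal $B_0$ with $\lambda\fr dB_0\bar B_0=O$. It is even unimodular, of signature $(1,17)$ or $(3,15)$. The second case is impossible, because $3\not\equiv15\pmod8$.
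\end{proof}

The next construction is a variant of McMullen's twists \cite{Mc2}. It applies to all prime powers, whether or not $\Z[\alpha]$ is maximal.

\begin{prop}\label{twist}
Under the hypothesis of Lemma \ref{split}, let $m$ divide $12$. Then $\Lambda_{3,19}$ has an isometry $t$ with minimal polynomial $S\Phi_m$ such that $B=\Ker\,S(t)$ has signature $(1,17)$ and $|\det B|=|\Res(S,\Phi_m)|$.
\end{prop}

\begin{proof}
Let $T_0=\Z[\zeta_{12}]$, with the form $\Tr(x\bar y/(2\sqrt3))$. It is even unimodular of signature $(2,2)$. Let $t$ act on $T_0$ by $\zeta_{12}^{12/m}$, and on $B_0$ by $\alpha$. Then $T_0$ is free over $\Z[X]/(\Phi_m)$, of some rank $k$. We modify $B_0\oplus T_0$ at each prime $p$ dividing $\Res(S,\Phi_m)$.

By Lemma \ref{split} (a), we have $S=ff^*S_1$ over $\Z_p$, where $f$ and $f^*$ are coprime over $\Q_p$ and $\Res(S_1,\Phi_m)$ is a unit. Since $B_0$ is an $O$-module, $\Ker\,S_1(t)$ is an orthogonal summand of $B_0\otimes\Z_p$. We leave it unchanged. In $B_0\otimes\Q_p$, the kernels of $f(t)$ and $f^*(t)$ are totally isotropic and dual to each other. Choose a lattice $W\simeq\Z_p[X]/(f)$ in the first, and let $W^*$ be its dual in the second. The lattice
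$$L_1=W\oplus(T_0\otimes\Z_p)\oplus W^*$$
is even unimodular and stable by $t$.

For $w\in W$ and $a\in T_0\otimes\Z_p$, the Eichler transformation
$$x\mapsto x+(x,a)w-(x,w)a-\tfrac12(a,a)(x,w)w$$
is an isometry of $L_1$. It fixes $W$, and sends $x\in T_0\otimes\Z_p$ to $x+(x,a)w$. As $T_0$ is unimodular, every linear map $T_0\otimes\Z_p\to W$ is a sum of maps $x\mapsto(x,a)w$. By composing $t$ with such transformations, we can therefore make $W^\perp=W\oplus(T_0\otimes\Z_p)$ into any prescribed extension of the $\Z_p[X]$-module $T_0\otimes\Z_p$ by $W$. Let $t'$ be an isometry obtained in this way, such that
$$W^\perp\simeq\Z_p[X]/(f\Phi_m)\oplus\big(\Z_p[X]/(\Phi_m)\big)^{k-1}.$$

The isometries $t$ and $t'$ agree on $W$, on $W^\perp/W$ and on $L_1/W^\perp$. The polynomials $f$, $\Phi_m$ and $f^*$ are pairwise coprime. So, over $\Q_p$, the kernel of $\Phi_m(t')$ maps isometrically onto $T_0\otimes\Q_p$, and the kernels of $f(t')$ and $f^*(t')$ are totally isotropic and dual to each other. It follows that $t'$ is conjugate to $t$ by an isometry of $L_1\otimes\Q_p$.

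The kernel of $\Phi_m(t')$ in $L_1$ maps onto a sublattice of $T_0\otimes\Z_p$ of index $\#\Z_p[X]/(f,\Phi_m)$. Up to a unit, its determinant is the square of this index, which is the $p$-part of $\Res(S,\Phi_m)$. Transporting $L_1$ by the conjugating isometry, we obtain a $t$-stable even unimodular $\Z_p$-lattice with the same property.

These local lattices, together with the completions of $B_0\oplus T_0$ at the other primes, define the required global lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that $\alpha$ is not realizable on a non-projective surface. We have $|\N(\Phi_m(\alpha))|=|\Res(S,\Phi_m)|$. The product of these integers over the six divisors $m$ of $12$ is $|\N(\alpha^{12}-1)|$. So in case (a), one of them is at least $(2+\log\alpha)^{A/6}$. After enlarging $A$, both cases follow from Propositions \ref{twist} and \ref{realize}.
\end{proof}

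\section{Non-realizable Salem numbers}

Set $Q_1(y)=y(y^2-1)(y^2-4)$ and $Q(y)=(y^2-3)Q_1(y)$. For $m=1,2,3,4,6,12$, the integer $|\Res(S,\Phi_m)|$ is equal to
$$|R(2)|,\quad|R(-2)|,\quad R(-1)^2,\quad R(0)^2,\quad R(1)^2,\quad\big(R(\sqrt3)R(-\sqrt3)\big)^2,$$
respectively.

\begin{proof}[Proof of Theorem \ref{t2}]
{\it Upper bound.} There are $(\log x)^{O(1)}$ fields of degree $9$ with discriminant less than $(\log x)^A$ (see \cite{Sch}). Each contains $\ll x$ integers with one conjugate in $(2,x+1]$ and the others in $(-2,2)$. So the $\alpha\leqslant x$ with $D<(\log\alpha)^A$ are negligible.

Set $Z=(\log x)^{1+\varepsilon/6}$. By Theorem \ref{t1} (b), apart from $O_\varepsilon(1)$ exceptions, the remaining non-realizable $\alpha\leqslant x$ have all six resultants at most $Z^2$. By Lemma \ref{split} (a), the integers $|R(\pm2)|$ are squares. So each of $R(\pm2)$, $R(\pm1)$ and $R(0)$ takes $\ll Z$ values.

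The coefficients of $R$ are $\ll x$. The non-zero element $R(\sqrt3)$ of $\Z[\sqrt3]$ has absolute norm at most $Z$, and both its conjugates are $\ll x$. It therefore takes $\ll Z\log x$ values.

Two polynomials $R$ with the same six values differ by $Q(y)(ay+b)$, with integers $a,b\ll x$. Hence $\mathcal N(x)\ll_\varepsilon Z^6x^2\log x$, as claimed.

\medskip
{\it Lower bound.} We enlarge Smyth's example. The unit $u=7+4\sqrt3$ is congruent to $1$ modulo $Q_1(\sqrt3)=-2\sqrt3$. For each $j\geqslant0$ with $u^j\leqslant\sqrt x$, let $\ell_j\in\Z[y]$ be the polynomial of degree $\leqslant1$ with $Q_1(\sqrt3)\ell_j(\sqrt3)=u^j-1$. Its coefficients are $\ll\sqrt x$.

Let $\mathcal C$ be the finite set of numbers $\zeta+\zeta^{-1}$ of degree $\leqslant8$, where $\zeta$ is a root of unity. Fix a closed interval $J\subset(-2,2)$ of positive length, disjoint from $\mathcal C$. For integers $a,b$ with $x/4\leqslant a\leqslant x/2$ and $b/a\in J$, set
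$$R(y)=Q(y)(y^2-ay+b)-Q_1(y)\ell_j(y)-1.$$
This gives $\gg x^2\log x$ distinct monic polynomials of degree $9$. They take the value $-1$ at $0,\pm1,\pm2$, and the value $-u^j$ at $\sqrt3$.

On $[-2,2]$, we have $R(y)/a=-Q(y)(y-b/a)+o(1)$ uniformly as $x\to\infty$. The polynomial $-Q(y)(y-b/a)$ has six simple roots in $(-2,2)$. It is positive just inside both endpoints, whereas $R(\pm2)=-1$. So $R$ has eight roots in $(-2,2)$, close to $b/a$ and to the roots of $Q$. For large $x$, none of them lies in $\mathcal C$. The ninth root exceeds $2$, since $R(2)<0$. It is at most $a+16\leqslant x$, since the sum of the roots is $a$.

By Kronecker's theorem, $R$ is irreducible. It therefore defines a Salem number $\alpha\leqslant x$ of degree $18$ for which all six resultants are $\pm1$. By \cite{B}, Proposition 27.2, such a number is not realizable.
\end{proof}

\section{Salem numbers of degree 20}

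\begin{proof}[Proof of Theorem \ref{t3}]
Let $q$ be the square-free part of $|S(1)S(-1)|$. By hypothesis, $q>2$. If $\alpha$ is projectively realizable, then by \cite{B}, Proposition 27.4, either one of $|S(1)|$ and $S(-1)$ is a square, or both are twice a square. The latter would give $q=1$.

Conversely, suppose that $|S(-\delta)|$ is a square, with $\delta=\pm1$. Set $F=S\cdot(X-\delta)^2$. Then $|F(1)|$, $|F(-1)|$ and $-F(1)F(-1)$ are squares. By \cite{B}, Corollary 3.8, for every prime $p$ there is an even $\Z_p$-lattice $L_p$ of determinant $-1$ with a semi-simple isometry $t_p$ of characteristic polynomial $F$. This lattice is isomorphic to $\Lambda_{3,19}\otimes\Z_p$.

The form on $\Ker\,S(t_p)\otimes\Q_p$ is $\Tr(\lambda_px\bar y)$, for some $\lambda_p\in(E_0\otimes\Q_p)^\times$. For almost all $p$, the element $\lambda_p$ is a norm. We look for $\lambda\in E_0^\times$ that agrees with each $\lambda_p$ modulo norms, and is negative at $\sigma_2,\dots,\sigma_{10}$. It exists if the product of the corresponding local Hilbert symbols with $\tau^2-4$ is $1$.

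We can change the sign of this product, if necessary, as follows. Let $p$ be an odd prime dividing $q$, so that $v_p(R(2\delta))$ is odd. The orthogonal summand of $L_p$ on which $t_p-\delta$ is topologically nilpotent has even rank. Multiply its form by a non-square unit $a\in\Z_p^\times$. This does not change the isomorphism class of the lattice $L_p$. It multiplies $\lambda_p$ by $a$ at the primes $P\mid p$ dividing $\tau-2\delta$. The product of the symbols is multiplied by
$$\prod_P(a,\tau^2-4)_P=\Big(a,\ \prod_P\N_{E_{0,P}/\Q_p}(\tau^2-4)\Big)_p=(-1)^{v_p(R(2\delta))}=-1.$$

So we may assume that $\lambda$ exists. The form $\Tr_{E/\Q}(\lambda x\bar y)$ has signature $(1,19)$. By the Hasse--Minkowski theorem, it embeds in $\Lambda_{3,19}\otimes\Q$. Let $t$ act by $\alpha$ on its image, and by $\delta$ on the orthogonal complement. By Witt cancellation, this space with its isometry is isomorphic to $(L_p\otimes\Q_p,t_p)$ over each $\Q_p$. Hence $t$ stabilizes an even unimodular lattice everywhere locally, and therefore also a global one.

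In this lattice, $B=\Ker\,S(t)$ has determinant $S(1)S(-1)$ modulo squares. So $|\det B|\geqslant q$, and Proposition \ref{realize} applies.
\end{proof}

\end{document}
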